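\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title{Fluctuations and Plateau Transitions in Disordered Floquet Systems}
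\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Floquet systems with independent uniform phases, assuming neither a spectral gap nor a mobility gap. First we prove that the scattering matrix of any sample with $V$ phases obeys a Poincar\'e inequality with constant of order $\log V$, whatever the drive, the geometry and the dimension. Second, we deduce that the variance of the conductance is bounded by the mean shot noise, up to a logarithm. Thus a conductance much larger than $\log V$ is self-averaging, and a plateau transition cannot occur without partially open channels. Finally we prove the Harris bound $\nu\geq 2/d$ on the localization length for a deterministic parameter of a finite range drive, and show that a completely localized system in the plane keeps its index under deformations of the order of its inverse localization length. All results come from a coupling of the phases under which the scattering matrix is a contraction of the drive.
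\end{abstract}

\section{Introduction}

Independent electrons on a periodically driven lattice can be in a topological phase even when every bulk state is localized \cite{RLBL,Titum}. Shapiro and Tauber \cite{ST}, extending \cite{GT}, showed that a mobility gap of the Floquet operator suffices to define an integer index. When the whole spectrum is localized they identified it with the orbital magnetization and with the charge pumped along an edge. The standard random models are Floquet operators $U=DS$, where $S$ is deterministic and $D$ is a diagonal matrix of independent phases. They include the Chalker--Coddington network \cite{CC}, and they are known to be localized near points where $S$ decouples \cite{HJS,ABJ,JSW}.

Localization has to fail when the index changes, and much less is known outside the localized regime. There one measures the conductance of a finite sample, which is a random variable. Physics offers three basic predictions. A large conductance is self-averaging, as the scaling theory of localization presupposes \cite{AALR,LS,Been}. At a plateau transition the conductance is broadly distributed, instead of taking only the two plateau values as it does in classical percolation \cite{CF}. And the localization length diverges with an exponent $\nu\geq 2/d$ \cite{Harris}.

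On the rigorous side, a jump of the Chern number is known to force dynamical delocalization \cite{GKS,PRR}. Two recent preprints treat the spectral type of the time-reversal invariant Anderson model at weak disorder \cite{OA1,OA2}. Chayes, Chayes, Fisher and Spencer \cite{CCFS} proved $\nu\geq2/d$ for a parameter which changes the law of the disorder in an absolutely continuous way. Their argument does not apply to a parameter of $S$, since different drives generally give mutually singular laws of $U$. For the fluctuations, the only general bound we are aware of is the Efron--Stein inequality. It gives a variance of the order of the volume, which for $d\leq3$ exceeds the square of an Ohmic conductance.

Our first and main result is a Poincar\'e inequality for the scattering matrix of an arbitrary sample. A function which is $1$-Lipschitz for the Hilbert--Schmidt norm has variance at most $14+8\log V$, where $V$ is the number of phases. No small parameter, symmetry or locality is required. The inequality extends to Gaussian phases of any fixed strength, and to the Anderson model with Cauchy potential in any magnetic field.

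The second result draws the consequences for transport. The variance of a conductance is at most its mean shot noise times a logarithm. This proves the first prediction as soon as the conductance is much larger than $\log V$. It also gives the second one in a weak form: in the self-dual Chalker--Coddington network of size $L$, the transmission lies in any fixed neighborhood of $1/2$ with probability at least $c/\log L$.

The last result is the third prediction, for deterministic deformations of a finite range drive. In dimension two it says that the index of \cite{ST} is constant in a neighborhood of radius $c/\xi$ of a system with localization length $\xi$. For these models this answers, quantitatively, the question of continuity of the index raised in \cite{ST}.

The difficulty is that the scattering matrix is extremely sensitive to $S$ at fixed phases, because of resonances. We show that this sensitivity can be undone by rotating each phase by an angle depending on the previous ones. Such a rotation does not change the law of the disorder. The closest earlier computation is in \cite{OA2}, where ports of a scattering matrix are closed one at a time and a Dirichlet energy is shown to decrease on average. That comparison needs a symmetric scattering matrix, which excludes the systems considered here.

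We do not determine the spectral type at a plateau transition, nor do we show that the transition occurs at a single point. We also do not know whether the logarithm in the Poincar\'e inequality is necessary.

Section~\ref{sec:setting} contains the setting and the statements. The coupling is constructed in Section~\ref{sec:coupling}, the fluctuation bounds are proved in Section~\ref{sec:poincare}, and localized systems are treated in Section~\ref{sec:loc}. The appendix deals with other laws of the disorder and with the passage to dynamical localization.

\section{Setting and main results}\label{sec:setting}

Let $S$ be the propagator of a deterministic drive, followed in each period by a random on-site potential. The Floquet operator is $U=DS$ with $D=\diag(w_x)$ and $|w_x|=1$. Except in Appendix~\ref{app:laws} we make the following assumption.

\begin{assumption}(\emph{Random phases}) The $w_x$ are independent and uniform on the unit circle.
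\end{assumption}

All quasi-energies are then equivalent, and we work at quasi-energy zero. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. None of them is normalized by the dimension.

\paragraph{The finite sample.} In an open sample the equation $\psi=DS\psi$ is imposed on a finite set of sites, and the other components are incoming and outgoing waves.

\begin{defn}(\emph{Network}) A network is a unitary $S$ on $\LL\oplus\C^\Lambda$, where $\LL$ is a finite-dimensional Hilbert space (the leads) and $\Lambda$ is a set of $V\geq1$ sites. Its scattering matrix is
\begin{align}\label{eq:Y}
Y_S(w):=S_{\LL\LL}+S_{\LL\Lambda}D(1-S_{\Lambda\Lambda}D)^{-1}S_{\Lambda\LL},\qquad D=\diag(w_x)_{x\in\Lambda}.
\end{align}
\end{defn}

In other words $\psi^{\rm out}_\LL=Y_S(w)\psi^{\rm in}_\LL$ for the solutions of
\begin{align}\label{eq:closing}
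\psi^{\rm out}=S\psi^{\rm in},\qquad \psi^{\rm in}_x=w_x\psi^{\rm out}_x\quad(x\in\Lambda).
\end{align}
The polynomial $\det(1-S_{\Lambda\Lambda}D)$ equals $1$ at $w=0$, so $Y_S$ is defined almost surely. By \eqref{eq:closing} it is unitary, and it is an analytic contraction on the open polydisc. We refer to imposing the second equation at $x$ as \emph{closing} the site $x$. Sites can be closed one after another in any order, those not yet closed being counted among the leads.

\begin{rem}
This covers finitely many sites $\Lambda$ of an infinite lattice with an arbitrary unitary $S$, such as the propagators of \cite{ST}. Indeed $S$ maps $\C^\Lambda+S^*\C^\Lambda$ onto $\C^\Lambda+S\C^\Lambda$. This restriction is a network once incoming and outgoing leads are identified, and the remaining incoming waves never meet a phase.
\end{rem}

\subsection{Fluctuations of the scattering matrix}

For a real Lipschitz function $f$ on the unitary group of $\LL$ let
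\[
|\nabla f|(Y):=\limsup_{Y'\to Y}\frac{|f(Y')-f(Y)|}{\|Y'-Y\|_2},\qquad M(f):=\sup_{Y'\neq Y}\frac{|f(Y')-f(Y)|}{\|Y'-Y\|_1}.
\]
Both are bounded by the Lipschitz constant of $f$ for $\|\cdot\|_2$. The following is the main result.

\begin{thm}\label{thm:poincare}
For every network, every real Lipschitz function $f$ and every $\varepsilon\in(0,1]$,
\begin{align}\label{eq:poincare}
\Var f(Y_S)\leq 8\Big(1+\log\frac1\varepsilon\Big)\,\E|\nabla f|^2(Y_S)+6\,\varepsilon\,V M(f)^2 .
\end{align}
In particular $\Var f(Y_S)\leq14+8\log V$ if $f$ is $1$-Lipschitz for $\|\cdot\|_2$.
\end{thm}

It rests on a comparison between two different drives.

\begin{thm}\label{thm:coupling}
Let $S$ and $S'$ be networks on the same space. There is a measure preserving map $w\mapsto w'$ of the torus of phases such that
\begin{align}\label{eq:coupling}
\E\|Y_S(w)-Y_{S'}(w')\|_2^2\leq\|S-S'\|_2^2 .
\end{align}
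\end{thm}

The constant $1$ is optimal, as one sees when the leads are decoupled from $\Lambda$.

\subsection{Conductance and plateau transitions}

Let $P,Q$ be orthogonal projections on $\LL$, selecting outgoing and incoming channels. Put $t:=PY_SQ$ and let $T_i\in[0,1]$ be the eigenvalues of $t^*t$. The Landauer conductance and the shot noise are \cite{Been}
\[
g:=\sum_iT_i=\|t\|_2^2,\qquad s:=\sum_iT_i(1-T_i).
\]
Depending on the geometry, $g$ is a longitudinal or a Hall conductance. Let
\[
\kappa_V(x):=x\Big(40+16\log^+\frac Vx\Big)\quad(x>0),\qquad\kappa_V(0):=0,
\]
which is an increasing function.

\begin{thm}\label{thm:noise}
For every network and all $P,Q$,
\begin{align}
\Var g&\leq\kappa_V(\E s)\leq\kappa_V(\E g),\label{eq:var}\\
\dist(\E g,\Z)&\leq3\,\kappa_V(\E s).\label{eq:quant}
\end{align}
\end{thm}

By \eqref{eq:var}, $g/\E g\to1$ in $L^2$ along any sequence of samples with $\E g/\log(2V)\to\infty$. By \eqref{eq:quant}, the absence of noise alone implies that the mean conductance is quantized. A sample whose mean Hall conductance is halfway between two integers therefore has $\E s\geq c/\log(2V)$.

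\begin{rem}
For independent copies of a fixed network placed in parallel, $\Var g$, $\E s$ and $V$ are all proportional to the number of copies. So \eqref{eq:var} is optimal up to the logarithm. For a general random unitary no such bounds hold. For instance $g$ could be $0$ or $1$ with equal probabilities, with $s=0$.
\end{rem}

We spell this out for the Chalker--Coddington model. For $L\geq2$ take the subgraph of $\Z^2$ induced by $|x_1|+|x_2|\leq L$. Horizontal edges point away from the vertices with $x_1+x_2\equiv L \pmod 2$, and vertical edges point towards them. The edges at the western and eastern tips are the incoming leads, and those at the northern and southern tips are the outgoing ones. The other $4L^2-4$ edges form $\Lambda$. A vertex of degree two passes the wave on. A vertex of degree four scatters it with the matrix
\[
\begin{pmatrix}\cos\beta&-\sin\beta\\ \sin\beta&\cos\beta\end{pmatrix},\qquad 0\leq\beta\leq\pi/2,
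\]
whose diagonal entries correspond to left turns. Let $T_\beta$ be the transmission probability from west to north. Then $T_0=1$ and $T_{\pi/2}=0$, and $\beta=\pi/4$ is the self-dual point.

\begin{cor}\label{cor:CC}
There is a universal $c>0$ such that for all $L\geq2$ and $0<\delta\leq1/2$,
\[
\PP\big(|T_{\pi/4}-\tfrac12|\leq\delta\big)\geq\frac{c\,\delta^2}{\log(L/\delta)} .
\]
Moreover $|(\E T_\beta)^{1/2}-2^{-1/2}|\leq2L\,|\beta-\pi/4|$, so that the transition has width at least of order $1/L$.
\end{cor}

\subsection{Stability of completely localized systems}

We now consider the infinite lattice $\Gamma=\Z^d\times\{1,\dots,N\}$, with one phase at each of its sites. We write $|a-b|$ for the sup-distance between the cells of $a,b\in\Gamma$.

\begin{assumption}\label{ass:range}(\emph{Finite range}) The unitary $S$ on $\ell^2(\Gamma)$ commutes with translations, and $S_{ab}=0$ for $|a-b|>R$. Here $R\geq1$ is fixed.
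\end{assumption}

This holds for quantum walks, for network models and for step drives such as those of \cite{RLBL,Titum}. For finite $\Lambda\subset\Gamma$ let $Y^\Lambda$ be given by \eqref{eq:Y} with $\LL=\ell^2(\Gamma\setminus\Lambda)$. For finite sets $A\subset B$ put
\[
t(A,B):=1_{B^c}Y^{B\setminus A}1_A,\qquad\bar g(A,B):=\E\|t(A,B)\|_2^2 .
\]
Let $Q_L$ be the set of sites whose cell lies in $[-L,L)^d$. Then $\bar g_L:=\bar g(Q_L,Q_{2L})$ is the mean conductance of an annulus. As in \cite{CCFS}, we define the localization length by finite-size scaling.

\begin{defn}(\emph{Localization length}) $\xi(S):=\inf\{L\in\mathbb N: L\geq R,\ \bar g_L\leq g_*\}$, where $g_*>0$ depends only on $d$ and is fixed in Lemma~\ref{lem:criterion}.
\end{defn}

\begin{thm}\label{thm:stability}
Let $S$ and $S'$ satisfy Assumption~\ref{ass:range}.

(1) We have $\xi(S)<\infty$ if and only if there are $K,\ell\geq1$ such that
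\begin{align}\label{eq:DL}
\E\sup_{|h|\leq1}|h(U)_{ab}|\leq K\ee^{-|a-b|/\ell}\qquad(a,b\in\Gamma),
\end{align}
the supremum being over Borel functions on the circle. In that case $U$ is almost surely completely localized in the sense of \cite{ST}. Any such $K,\ell$ satisfy $\xi(S)\leq C\ell\log(2K\ell)$ with $C=C(d,N,R)$.

(2) There is $c=c(d,N)>0$ such that $\|S'-S\|\leq c\,\xi(S)^{-d/2}$ implies $\xi(S')\leq5\,\xi(S)$. In particular, if $\xi(S')=\infty$ then
\begin{align}\label{eq:harris}
\xi(S)\geq\big(c/\|S-S'\|\big)^{2/d}.
\end{align}
\end{thm}

Part (1) identifies $\xi$, and the point of the theorem is the exponent in (2). The admissible perturbations are much larger than the level spacing $\xi^{-d}$ in a localization volume.

Finally let $d=2$. Let $H_\beta(t)$, with $\beta\in[0,1]$ and $t\in[0,\frac12]$, be translation invariant Hamiltonians of uniformly bounded norm and range, piecewise continuous in $t$ and uniformly Lipschitz in $\beta$. Suppose that their propagators $S_\beta$ at time $\frac12$ satisfy Assumption~\ref{ass:range}. During the second half of the period we apply the potential $-2\theta_x$, where $w_x=\ee^{\ii\theta_x}$ and $|\theta_x|\leq\pi$. When $\xi(S_\beta)<\infty$, the bulk index $\mathcal I(\beta)$ of \cite[Theorem 2.1]{ST} is almost surely defined.

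\begin{cor}\label{cor:index}
The set $\{\beta:\xi(S_\beta)<\infty\}$ is open, and on it $\mathcal I(\beta)$ is non-random and locally constant. If $\mathcal I(0)$ and $\mathcal I(1)$ are defined and differ, there is $\beta_c$ with $\xi(S_{\beta_c})=\infty$. For every such $\beta_c$,
\[
\xi(S_\beta)\geq\frac{c}{|\beta-\beta_c|},
\]
where $c>0$ depends only on $N$ and on the Lipschitz constant of the family.
\end{cor}

An example is the step drive of \cite{RLBL,Titum}, with the hopping strength going from zero to the value of perfect transfer. At both ends $S$ is diagonal, so that $\bar g_L=0$, and the indices are $0$ and $\pm1$.

\section{Coupling of two networks}\label{sec:coupling}

We start with a single site. Write
\begin{align}\label{eq:oneport}
S=\begin{pmatrix}A&u\\v^*&b\end{pmatrix},\qquad Y_S(w)=A+\frac{w}{1-bw}\,uv^*=A+\sum_{j\geq1}w^jb^{j-1}uv^* .
\end{align}
By unitarity $\|u\|^2=\|v\|^2=1-|b|^2$. If $|b|=1$ then $u=v=0$ and $Y_S=A$.

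\begin{lem}\label{lem:oneport}
If $V=1$, there is an angle $\varphi$, depending measurably on $(S,S')$, such that
\[
\E\|Y_S(w)-Y_{S'}(\ee^{\ii\varphi}w)\|_2^2\leq\|S-S'\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $q:=v'^*v+\bar bb'$ be the scalar product of the last rows of $S$ and $S'$. Choose $\varphi$ such that $\ee^{\ii\varphi}q=|q|$, and multiply the last row of $S'$ by $\ee^{\ii\varphi}$. This replaces $Y_{S'}(w)$ by $Y_{S'}(\ee^{\ii\varphi}w)$ and does not increase $\|S-S'\|_2$. We may therefore assume $q\in[0,1]$ and $\varphi=0$.

Put $\alpha:=u^*u'$ and $\gamma:=\bar bb'$. The powers of $w$ in \eqref{eq:oneport} are orthonormal, so
\[
\E\tr Y_S^*Y_{S'}=\tr A^*A'+\frac{\alpha\,(q-\gamma)}{1-\gamma},\qquad\tr S^*S'=\tr A^*A'+\alpha+q .
\]
If $|\gamma|=1$ then $\alpha=0$, and $\alpha/(1-\gamma)$ is to be read as zero. For unitaries $X,X'$ of size $n$ we have $\|X-X'\|_2^2=2n-2\re\tr X^*X'$. Hence
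\begin{align*}
\|S-S'\|_2^2-\E\|Y_S-Y_{S'}\|_2^2
&=2\re\Big(1-q-\alpha+\frac{\alpha(q-\gamma)}{1-\gamma}\Big)\\
&=2(1-q)\re\Big(1-\frac{\alpha}{1-\gamma}\Big).
\end{align*}
The last step uses that $q$ is real. The result is non-negative because
\[
|\alpha|\leq\sqrt{(1-|b|^2)(1-|b'|^2)}\leq1-|b||b'|\leq|1-\gamma| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Number the sites $1,\dots,V$ and set $S_0=S$, $S_0'=S'$. Suppose that $S_{j-1}$ and $S'_{j-1}$ have been defined as functions of $w_1,\dots,w_{j-1}$. Regard them as networks with the single site $j$, and let $\varphi_j$ be the angle given by Lemma~\ref{lem:oneport}. Put $w_j':=\ee^{\ii\varphi_j}w_j$, and obtain $S_j$ and $S_j'$ by closing $j$ with $w_j$ and $w_j'$ respectively.

Given $w_1,\dots,w_{j-1}$, the variable $w'_j$ is uniform. So $w'$ has the same law as $w$. By the lemma $\E\|S_j-S_j'\|_2^2$ is non-increasing in $j$, and for $j=V$ it is the left-hand side of \eqref{eq:coupling}.
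\end{proof}

We pass to gradients by the usual duality argument, see \cite{Kuwada}. Let $\Phi(S):=\E f(Y_S)$.

\begin{cor}\label{cor:gradient}
$|\nabla\Phi|^2(S)\leq\E|\nabla f|^2(Y_S)$.
\end{cor}

\begin{proof}
Let $C$ be the Lipschitz constant of $f$ for $\|\cdot\|_2$. Let $G_r(Y)\leq C$ be the supremum of the difference quotient in the definition of $|\nabla f|(Y)$ over $0<\|Y'-Y\|_2<r$. For all $Y,Y'$,
\[
|f(Y')-f(Y)|\leq G_r(Y)\|Y'-Y\|_2+Cr^{-1}\|Y'-Y\|_2^2 .
\]
Theorem~\ref{thm:coupling} and the Cauchy--Schwarz inequality give
\[
|\Phi(S')-\Phi(S)|\leq(\E G_r(Y_S)^2)^{1/2}\|S'-S\|_2+Cr^{-1}\|S'-S\|_2^2 .
\]
Let $S'\to S$, and then $r\to0$ by dominated convergence.
\end{proof}

\section{The Poincar\'e inequality}\label{sec:poincare}

The strategy is as follows. Biasing the phases by Poisson kernels is equivalent to changing $S$. Corollary~\ref{cor:gradient} therefore bounds the hyperbolic gradient of the harmonic extension of $f\circ Y_S$. Averaging this bound controls the Fourier weight of $f\circ Y_S$ in each octave of frequencies, and only about $\log V$ octaves matter.

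\subsection{The harmonic extension}

For $z$ in the open polydisc let $m_z$ act coordinatewise by $m_z(w)_x=(w_x+z_x)/(1+\bar z_xw_x)$. For uniform $w$, the law of $m_z(w)$ is the product of the Poisson kernels at the points $z_x$. Let $\hat f(k)$, $k\in\Z^\Lambda$, be the Fourier coefficients of the bounded function $f\circ Y_S$. Its harmonic extension is
\begin{align}\label{eq:F}
F(z):=\E f\big(Y_S(m_z(w))\big)=\sum_k\hat f(k)\prod_xz_x^{[k_x]},
\end{align}
where $z^{[j]}=z^j$ for $j\geq0$ and $z^{[j]}=\bar z^{|j|}$ for $j<0$.

\begin{lem}\label{lem:hyperbolic}
With $\partial_x=\partial/\partial z_x$ and $\bar\partial_x=\partial/\partial\bar z_x$,
\begin{align}\label{eq:hyperbolic}
\sum_x(1-|z_x|^2)^2\big(|\partial_xF(z)|^2+|\bar\partial_xF(z)|^2\big)\leq2\,\E|\nabla f|^2\big(Y_S(m_z(w))\big).
\end{align}
\end{lem}

\begin{proof}
We use the M\"obius transformation familiar from the theory of non-ideal leads \cite{Been}. Let $Z:=0\oplus\diag(z_x)$ on $\LL\oplus\C^\Lambda$ and $J:=(1-Z^*Z)^{1/2}$. The invertible change of variables
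\[
\psi^{\rm in}=J^{-1}(\phi^{\rm in}+Z\phi^{\rm out}),\qquad\psi^{\rm out}=J^{-1}(Z^*\phi^{\rm in}+\phi^{\rm out})
\]
preserves $\|\psi^{\rm in}\|^2-\|\psi^{\rm out}\|^2$ and is the identity on the leads. It turns $\psi^{\rm out}=S\psi^{\rm in}$ into $\phi^{\rm out}=S^z\phi^{\rm in}$, where
\[
S^z:=J(1-SZ)^{-1}(S-Z^*)J^{-1}.
\]
Thus $S^z$ is unitary. The same change turns $\psi_x^{\rm in}=m_z(w)_x\psi_x^{\rm out}$ into $\phi^{\rm in}_x=w_x\phi^{\rm out}_x$. Consequently
\begin{align}\label{eq:mobius}
Y_S(m_z(w))=Y_{S^z}(w)\quad\text{almost surely.}
\end{align}
Writing $|z|$ for the Euclidean norm, we have $S^z=S+SZS-Z^*+O(|z|^2)$. Therefore
\begin{align}\label{eq:bessel}
\|S^z-S\|_2\leq2|z|+O(|z|^2)
\end{align}
for every network.

Now fix $z$ and let $\zeta$ be small. In each coordinate $m_z\circ m_\zeta$ is an automorphism of the disc sending $0$ to $m_z(\zeta)$, so it maps the uniform law to the Poisson kernel at that point. Applying \eqref{eq:mobius} twice gives $F(m_z(\zeta))=\Phi((S^z)^\zeta)$. By \eqref{eq:bessel} and Corollary~\ref{cor:gradient}, both for the network $S^z$, the squared Euclidean gradient of this function at $\zeta=0$ is at most $4\,\E|\nabla f|^2(Y_{S^z})$. On the other hand $F$ is real and the derivative of $m_z$ at $0$ is $\diag(1-|z_x|^2)$. So the squared gradient is twice the left-hand side of \eqref{eq:hyperbolic}.
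\end{proof}

\subsection{The Fourier weights}

Let $|k|_*:=\sum_x|k_x|^{1/2}$ and $\mathcal E:=\E|\nabla f|^2(Y_S)$.

\begin{lem}\label{lem:octave}
For every $\lambda>0$,
\begin{align}\label{eq:octave}
\sum_k|\hat f(k)|^2\,\lambda|k|_*\,\ee^{-\lambda|k|_*}\leq8\,\mathcal E .
\end{align}
\end{lem}

\begin{proof}
Let the $z_x$ be independent and rotation invariant, with $-\log|z_x|^2$ a positive stable variable of index $1/2$. We choose its scale so that
\[
\mu(j):=\E|z_x|^{2j}=\ee^{-\lambda\sqrt j}\qquad(j\geq0),
\]
and average \eqref{eq:hyperbolic} over $z$. Since $m_z(w)$ is then uniform, the right-hand side becomes $2\mathcal E$. By \eqref{eq:F} and Parseval's identity in the arguments of the $z_x$, the left-hand side becomes
\[
\sum_k|\hat f(k)|^2\ee^{-\lambda|k|_*}\sum_{x:\,k_x\neq0}k_x^2\;\frac{\mu(|k_x|-1)-2\mu(|k_x|)+\mu(|k_x|+1)}{\mu(|k_x|)} .
\]
Put $j=|k_x|\geq1$. By $\ee^y\geq1+y$ and Jensen's inequality, the fraction is at least
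\[
\lambda\big(2\sqrt j-\sqrt{j-1}-\sqrt{j+1}\big)=\frac\lambda4\int_{-1}^1\frac{1-|y|}{(j+y)^{3/2}}\,\dd y\geq\frac\lambda4\,j^{-3/2}.
\]
The sum over $x$ is thus at least $\lambda|k|_*/4$.
\end{proof}

\begin{lem}\label{lem:tail}
$\sum_k|\hat f(k)|^2|k|_*\leq6\,VM(f)^2$.
\end{lem}

\begin{proof}
Fix $x$, close all other sites first, and write $w_x=\ee^{\ii\theta}$. By \eqref{eq:oneport},
\[
\|\partial_\theta Y_S\|_1=\frac{1-|b|^2}{|1-b\ee^{\ii\theta}|^2},
\]
which has mean at most $1$ over $\theta$. So for $j\neq0$ the $j$-th Fourier coefficient of $f\circ Y_S$ in the variable $\theta$ is bounded by $M(f)/|j|$. Averaging over the other phases gives
\[
\sum_k|\hat f(k)|^2|k_x|^{1/2}\leq M(f)^2\sum_{j\neq0}|j|^{-3/2}\leq6M(f)^2 .
\]
It remains to sum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Integrating \eqref{eq:octave} against $\dd\lambda/\lambda$ over $[\varepsilon,1]$ gives
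\[
\sum_{k\neq0}|\hat f(k)|^2\big(\ee^{-\varepsilon|k|_*}-\ee^{-|k|_*}\big)\leq8\,\mathcal E\log\frac1\varepsilon .
\]
Since $|k|_*\geq1$ for $k\neq0$, the case $\lambda=1$ gives $\sum_{k\neq0}|\hat f(k)|^2\ee^{-|k|_*}\leq8\mathcal E$. By Lemma~\ref{lem:tail},
\[
\sum_{k\neq0}|\hat f(k)|^2\big(1-\ee^{-\varepsilon|k|_*}\big)\leq6\,\varepsilon VM(f)^2 .
\]
The sum of these three bounds is \eqref{eq:poincare}. For the last claim take $\varepsilon=1/V$.
\end{proof}

\subsection{Application to the conductance}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
We have $g(Y)=\tr PYQY^*$, so $M(g)\leq2$. Let $P':=Y^*PY$. For self-adjoint $X$, the derivative of $g(Y\ee^{\ii yX})$ at $y=0$ is $\ii\tr X[Q,P']$. Hence
\begin{align}\label{eq:gradg}
|\nabla g|^2=\|[Q,P']\|_2^2=2\tr QP'-2\tr(QP')^2=2s .
\end{align}
Theorem~\ref{thm:poincare} gives $\Var g\leq16(1+\log\frac1\varepsilon)\,\E s+24\,\varepsilon V$. Take $\varepsilon=\min(1,\E s/V)$, or let $\varepsilon\to0$ if $\E s=0$. Together with $s\leq g$ this proves \eqref{eq:var}.

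Given the phases, let $n$ be a sum of independent Bernoulli variables with parameters $T_i$. Then $\E n=\E g$ and $\Var n=\Var g+\E s$. With $m=\lfloor\E g\rfloor$ we have $\E(n-m)(n-m-1)\geq0$, that is
\[
\Var n\geq(\E g-m)(m+1-\E g)\geq\tfrac12\dist(\E g,\Z).
\]
Now \eqref{eq:quant} follows from \eqref{eq:var} and $2x\leq\kappa_V(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CC}]
The reflection $x_2\mapsto-x_2$ preserves the oriented graph. It exchanges left with right turns, and north with south. Two unitary $2\times2$ matrices whose entries have the same moduli differ by diagonal unitaries on both sides, and these do not affect the law of the transmission. Hence $T:=T_{\pi/4}$ has the same law as $1-T$.

Let $f$ be the function $(T-\frac12)/\delta$ truncated to $[-1,1]$, and let $p:=\PP(|T-\frac12|\leq\delta)$. Then $\E f=0$ and $\Var f\geq1-p$. Moreover $M(f)\leq2/\delta$, and $\E|\nabla f|^2\leq p/(2\delta^2)$ by \eqref{eq:gradg}. Theorem~\ref{thm:poincare} with $\varepsilon=\delta^2/(48V)$ yields
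\[
1-p\leq\frac{4p}{\delta^2}\Big(1+\log\frac{48V}{\delta^2}\Big)+\frac12 .
\]
As $V\leq4L^2$, this is the first claim.

There are at most $2L^2$ vertices of degree four. So the networks with parameters $\beta$ and $\pi/4$ are at distance at most $2L|\beta-\pi/4|$ for $\|\cdot\|_2$. The second claim follows from Theorem~\ref{thm:coupling}, the triangle inequality in $L^2$ and $\E T=\frac12$.
\end{proof}

\section{The stability of localization}\label{sec:loc}

Throughout this section Assumption~\ref{ass:range} holds. The coupling shows that $\bar g_L^{1/2}$ is a Lipschitz function of $S$ with constant of order $L^{d/2}$. To keep this exponent we need a criterion for localization whose threshold does not depend on $L$, unlike the usual finite-volume criteria \cite{ASFH}.

\subsection{Dependence on the drive}

\begin{lem}\label{lem:lip}
$\big|\bar g_L(S)^{1/2}-\bar g_L(S')^{1/2}\big|\leq\big(3N(4L)^d\big)^{1/2}\|S-S'\|$.
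\end{lem}

\begin{proof}
Let $P:=1_{Q_{2L}}$. The matrix $t(Q_L,Q_{2L})$ depends on $S$ only through $SP$, which is an isometry from $\ran P$ into $\mathcal K:=\ell^2(Q_{2L+R})$. Extend it to a unitary $\hat S$ on $\mathcal K$. We construct a nearby extension of $S'P$.

Let $I:=\hat S^*S'P$ and $\Pi:=II^*$. The contraction $(1-\Pi)(1-P)$ maps $\ran(1-P)$ to $\ran(1-\Pi)$, and these subspaces of $\mathcal K$ have the same dimension. Let $O$ be a unitary polar factor of this map and $\sigma_i$ its singular values. Then
\[
\|O-(1-P)\|_2^2=2\sum_i(1-\sigma_i)\leq2\sum_i(1-\sigma_i^2)=2\|(1-P)I\|_2^2\leq2\|I-P\|_2^2 .
\]
So $\hat S':=\hat S(I+O)$ is a unitary extension of $S'P$ with
\[
\|\hat S'-\hat S\|_2^2\leq3\|(S'-S)P\|_2^2\leq3N(4L)^d\|S'-S\|^2 .
\]
Apply Theorem~\ref{thm:coupling} to $\hat S$ and $\hat S'$ with $\Lambda=Q_{2L}\setminus Q_L$, and use the triangle inequality in $L^2$.
\end{proof}

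\subsection{Annuli in parallel and in series}

The operator $Y^\Lambda$ is unitary, since \eqref{eq:closing} can be read in both directions. By \eqref{eq:oneport}, an entry $Y^\Lambda_{ba}$ is a bounded analytic function of each $w_x$, $x\in\Lambda$, and its value at $w_x=0$ is $Y_{ba}^{\Lambda\setminus\{x\}}$. By the mean value property and subharmonicity,
\begin{align}\label{eq:monotone}
\E\big[Y^{\Lambda'}_{ba}\,\big|\,w_\Lambda\big]=Y^\Lambda_{ba},\qquad\E|Y^\Lambda_{ba}|^p\leq\E|Y^{\Lambda'}_{ba}|^p\qquad(\Lambda\subset\Lambda',\ a,b\notin\Lambda',\ p>0).
\end{align}

\begin{lem}\label{lem:parallel}
The function $\bar g(A,B)$ is non-decreasing and subadditive in $A$, and non-increasing in $B$. In particular $\bar g(Q_{jL},Q_{(j+1)L})\leq j^d\bar g_L$.
\end{lem}

\begin{proof}
With $Y=Y^{B\setminus A}$, unitarity gives
\[
\bar g(A,B)=\sum_{a\in A}\sum_{b\notin B}\E|Y_{ba}|^2=\sum_{a\in A}\Big(1-\sum_{a'\in A}\E|Y_{a'a}|^2\Big)=\sum_{b\notin B}\Big(1-\sum_{b'\notin B}\E|Y_{bb'}|^2\Big).
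\]
By \eqref{eq:monotone}, the first expression gives subadditivity, the second monotonicity in $B$, and the third monotonicity in $A$. Finally $Q_{jL}$ is a union of $j^d$ translates of $Q_L$, and the corresponding translates of $Q_{2L}$ lie in $Q_{(j+1)L}$.
\end{proof}

\begin{lem}\label{lem:series}
Let $A_1\subset B_1\subset A_2\subset B_2$ be finite with $\dist(B_1,A_2^c)>R$. Put $t_i:=t(A_i,B_i)$ and $t:=t(A_1,B_2)$. There is a universal constant $C_0\geq1$ such that for every projection $P$ on $\ell^2(B_2^c)$,
\begin{align}
\E\|Pt\|_2^{1/2}&\leq C_0\,\E\|t_1\|_2^{1/2}\;\E\|Pt_2\|_2^{1/2},\label{eq:series1}\\
\E\|t\|_2^2&\leq\E\|t_1\|_2^{1/2}\;\E\|t_2\|_2^{3/2}.\label{eq:series2}
\end{align}
\end{lem}

\begin{proof}
Let $X$ be obtained by closing the two annuli $B_i\setminus A_i$, and let $\Sigma:=A_2\setminus B_1$ be the wall between them. As $S$ has no entries between $B_1$ and $A_2^c$, we have $X_{B_2^c,A_1}=0$, while $X_{\Sigma,A_1}$ and $X_{B_2^c,\Sigma}$ contain all non-zero entries of $t_1$ and $t_2$. Closing the wall gives
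\[
t=t_2D_\Sigma(1-X_{\Sigma\Sigma}D_\Sigma)^{-1}t_1 .
\]
The matrices $t_1,t_2$ are independent. Hence it suffices to prove the two bounds, without expectations on the right, for the average $\E_\Sigma$ over the phases of the wall.

For \eqref{eq:series2}, use the last two expressions in the proof of Lemma~\ref{lem:parallel}, the first identity in \eqref{eq:monotone} and Jensen's inequality. They give $\E_\Sigma\|t\|_2^2\leq\min(\|t_1\|_2^2,\|t_2\|_2^2)\leq\|t_1\|_2^{1/2}\|t_2\|_2^{3/2}$.

The bound \eqref{eq:series1} is a version of the weak $L^1$ estimate of \cite{AENSS}, see also \cite{OA2}. We give a short proof. Replace $D_\Sigma$ by $\zeta D_\Sigma$, with $\zeta$ uniform on the circle, and put $B:=X_{\Sigma\Sigma}D_\Sigma$, a contraction. For a unit vector $p$, the function $h(\zeta)=\langle p,(1-\zeta B)^{-1}p\rangle$ has positive real part in the disc and $h(0)=1$. Since $|h|^{1/2}\leq\sqrt2\re h^{1/2}$, we get $\E_\zeta|h|^{1/2}\leq\sqrt2$. By polarization and homogeneity,
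\[
\E_\zeta|\langle p,(1-\zeta B)^{-1}q\rangle|^{1/2}\leq C\|p\|^{1/2}\|q\|^{1/2}\quad\text{for all }p,q .
\]
Take $p=(Pt_2D_\Sigma)^*\eta$ and $q=t_1\eta'$, where $\eta,\eta'$ are independent standard complex Gaussian vectors, and average over them. The right-hand side becomes at most $C\|Pt_2\|_2^{1/2}\|t_1\|_2^{1/2}$. For any matrix $T$, the variable $|\langle\eta,T\eta'\rangle|$ has second moment $\|T\|_2^2$ and fourth moment at most $4\|T\|_2^4$. By H\"older's inequality its moment of order $1/2$ is at least $c\|T\|_2^{1/2}$. So the left-hand side becomes at least $c\,\E_\zeta\|Pt\|_2^{1/2}$.
\end{proof}

For $a\neq b$ let $\tau(a,b):=\sup_\Lambda\E|Y_{ba}^\Lambda|^{1/2}\leq1$, where $\Lambda$ runs over the finite sets not containing $a,b$. Put $\tau(a,a):=1$.

\begin{lem}\label{lem:criterion}
There is $g_*=g_*(d)>0$ with the following property. If $\bar g_L\leq4g_*$ for some $L\geq R$, then $\bar g_{5L}\leq g_*$ and $\tau(a,b)\leq2\ee^{-|a-b|/\ell_0}$, where $\ell_0$ depends only on $d,N,L$.
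\end{lem}

\begin{proof}
The three annuli $(Q_{jL},Q_{(j+1)L})$ with $j=5,7,9$ each have mean conductance at most $9^d\bar g_L$. Join the first two by \eqref{eq:series1}, and join the result to the third by \eqref{eq:series2}. With Jensen's inequality this gives
\[
\bar g_{5L}\leq C_0(9^d\bar g_L)^{\frac14+\frac14+\frac34}=:C_1\bar g_L^{5/4}.
\]
Define $g_*$ by $C_1(4g_*)^{1/4}=1/4$. Then $\bar g_{5L}\leq g_*$. The numbers $y_n=C_1^4\bar g_{5^nL}$ satisfy $y_0\leq4^{-4}$ and $y_{n+1}\leq y_n^{5/4}$, so they decay faster than any power of $5^{-n}$. Hence there is $L'=5^nL$, depending only on $d,N,L$, with
\[
C_0\,\bar g_{L'}^{1/4}\,|Q_{3L'}|\leq\tfrac12 .
\]

Let $a$ lie in the cell at the origin and let $|a-b|>3L'$. By \eqref{eq:monotone} we may restrict the supremum defining $\tau(a,b)$ to $\Lambda\supset Q_{3L'}\setminus\{a\}$. Apply \eqref{eq:series1} with $A_1=\{a\}$, $B_1=Q_{2L'}$, $A_2=Q_{3L'}$, $B_2=\Lambda\cup\{a\}$ and $P=1_{\{b\}}$. By Lemma~\ref{lem:parallel} we have $\E\|t_1\|_2^{1/2}\leq\bar g_{L'}^{1/4}$. Also $\E\|Pt_2\|_2^{1/2}\leq\sum_{m\in Q_{3L'}}\tau(m,b)$. Therefore
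\[
\tau(a,b)\leq\tfrac12\max_{|m-a|\leq3L'}\tau(m,b).
\]
By translation invariance this holds whenever $|a-b|>3L'$. Iterating it proves the claim.
\end{proof}

\subsection{The localization length and the index}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
(2) We may assume $L:=\xi(S)<\infty$. Let $c:=(g_*/(3N4^d))^{1/2}$. By Lemma~\ref{lem:lip}, the bound $\|S'-S\|\leq cL^{-d/2}$ implies $\bar g_L(S')\leq4g_*$. Lemma~\ref{lem:criterion} then gives $\xi(S')\leq5L$. The inequality \eqref{eq:harris} follows by contraposition.

(1) If $\xi(S)<\infty$, then \eqref{eq:DL} follows from Lemma~\ref{lem:criterion} and Proposition~\ref{prop:DL}, with $K,\ell$ depending only on $d,N,\xi(S)$. Complete localization is Lemma~\ref{lem:complete}.

Conversely assume \eqref{eq:DL}. Let $L\geq R$ and $\Lambda=Q_{2L}\setminus Q_L$. Expand $Y^\Lambda=\sum_{n\geq0}Y_n$ into terms homogeneous of degree $n$ in the phases. They are orthogonal in $L^2$. The entry $(Y_n)_{ba}$ is the conditional expectation of $(S(DS)^n)_{ba}$ given $w_\Lambda$, so that
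\[
\E|(Y_n)_{ba}|^2\leq\E|(U^{n+1})_{ba}|^2\leq K\ee^{-|a-b|/\ell}.
\]
In \eqref{eq:oneport} we have $\sum_{j\geq1}j\|b^{j-1}uv^*\|_2^2\leq1$. Applying this to each site in turn, closed last, and summing gives $\sum_{n\geq1}n\,\E\|Y_n\|_2^2\leq|\Lambda|$. For every $n_0\geq1$ we obtain
\[
\bar g_L\leq n_0\,|Q_L|\,|Q_{3L}|\,K\ee^{-L/\ell}+|\Lambda|/n_0 .
\]
Take $n_0=\lceil2|\Lambda|/g_*\rceil$. The right-hand side is at most $g_*$ once $L\geq C\ell\log(2K\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
By Duhamel's formula $S_\beta$ is Lipschitz in $\beta$. Openness and the lower bound on $\xi$ thus follow from Theorem~\ref{thm:stability}(2). Since $[0,1]$ is connected, it remains to show that $\mathcal I$ is non-random and locally constant.

We recall from \cite[Theorem 2.1 and Section 4]{ST} that $\mathcal I=W(U(\cdot))-W(U_\lambda(\cdot))$. Here $U(\cdot)$ is the evolution over one period, $U_\lambda(t)=\exp(t\log_\lambda U)$ with a fixed branch cut $\lambda$, and
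\[
W(\mathcal V)=\frac\ii2\int_0^1\tr H_{\mathcal V}\Big([\chi_1,\mathcal V][\chi_2,\mathcal V^*]-[\chi_2,\mathcal V][\chi_1,\mathcal V^*]\Big)\dd t,\qquad H_{\mathcal V}=\ii\dot{\mathcal V}\mathcal V^*,
\]
up to the sign convention, with switch functions $\chi_1,\chi_2$ in the two directions. The index is an integer which does not depend on the switch functions. It is therefore invariant under translations of the phases, and almost surely constant by ergodicity.

Fix $\beta$ with $\xi(S_\beta)<\infty$. By Theorem~\ref{thm:stability} and its proof, \eqref{eq:DL} holds with the same constants for all $\beta'$ near $\beta$. Expand the traces as sums over triples of sites. All matrix elements are bounded. Their first moments decay exponentially, uniformly in $t$ and $\beta'$: for $U(\cdot)$ by locality of the drive, and for $U_\lambda(\cdot)$ by \eqref{eq:DL}. A term vanishes unless the triple straddles both switches. By H\"older's inequality, the expected moduli of the terms have a summable bound independent of $t$ and $\beta'$.

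As $\beta'\to\beta$ the evolutions converge in norm. By rotation invariance $\lambda$ is almost surely not an eigenvalue of $DS_\beta$. Hence $h(DS_{\beta'})\to h(DS_\beta)$ strongly for bounded $h$ continuous away from $\lambda$. So each term converges almost surely, and $\E\mathcal I(\beta')\to\E\mathcal I(\beta)$. A continuous integer-valued function is locally constant.
\end{proof}

\appendix
\section{Appendix}

\subsection{Other laws of the disorder}\label{app:laws}

\begin{prop}
Let the phases be independent with a common density $\rho$ which is positive and real-analytic on the circle. Then \eqref{eq:poincare} holds with $8(1+\log\frac1\varepsilon)$ replaced by $C_\rho+8\log\frac1\varepsilon$, where $C_\rho$ depends only on $\rho$.
\end{prop}

This includes $w_x=\ee^{\ii\theta_x}$ with Gaussian $\theta_x$ of any positive variance. Theorem~\ref{thm:noise} follows as before, with $40$ replaced by a constant depending on $\rho$.

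\begin{proof}
The Fourier coefficients $\rho_j$ decay exponentially. For $r<1$ close to $1$, the function $h(\varphi)=\sum_j\rho_jr^{-|j|}\ee^{\ii j\varphi}$ is therefore a positive continuous density. Let $z_x=r\ee^{\ii\varphi_x}$ with independent $\varphi_x$ of density $h$, and let $w$ be uniform. Then $m_z(w)$ has independent coordinates of density $\rho$.

By \eqref{eq:mobius}, Theorem~\ref{thm:poincare} bounds the variance conditionally on $z$. The conditional mean is $F(z)$. The law of $\varphi$ satisfies a Poincar\'e inequality with constant $\max h/\min h$, by comparison with the uniform law on the circle and tensorization. Lemma~\ref{lem:hyperbolic} then gives
\[
\Var F(z)\leq\frac{\max h}{\min h}\,\frac4{(1-r^2)^2}\,\E|\nabla f|^2 .
\]
Add the two contributions.
\end{proof}

\begin{prop}
Let $H$ be any self-adjoint matrix on $\C^\Lambda$, let $B:\LL\to\C^\Lambda$ be linear, and let $v_x$ be independent centered Cauchy variables of widths $\sigma_x>0$. Theorems~\ref{thm:poincare} and~\ref{thm:noise} hold for the scattering matrix
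\[
Y=1-2\ii B^*(H+\diag(v)+\ii BB^*)^{-1}B .
\]
\end{prop}

\begin{proof}
Attach an auxiliary channel to each site, as in \cite{OA2}. With $\tilde B:=(B,\diag(\sigma_x^{1/2}))$, the matrix $S:=1-2\ii\tilde B^*(H+\ii\tilde B\tilde B^*)^{-1}\tilde B$ is unitary on $\LL\oplus\C^\Lambda$. The relation $\psi^{\rm out}=S\psi^{\rm in}$ means that
\[
(H+\ii\tilde B\tilde B^*)\phi=\tilde B\psi^{\rm in},\qquad\psi^{\rm out}=\psi^{\rm in}-2\ii\tilde B^*\phi
\]
for some $\phi$. Imposing $\psi_x^{\rm in}=w_x\psi_x^{\rm out}$ replaces the term $\ii\sigma_x$ in the first equation by $\ii\sigma_x(1+w_x)/(1-w_x)$. For uniform $w_x$ this is a Cauchy variable of width $\sigma_x$. Hence $Y$ has the law of $Y_S$.
\end{proof}

\subsection{From transmission to complete localization}

The next statement adapts Graf's second moment argument \cite{Graf}. See \cite{HJS} for the unitary Anderson model.

\begin{prop}\label{prop:DL}
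Under Assumption~\ref{ass:range},
\[
\E\sup_{|h|\leq1}|h(U)_{ab}|\leq2\sum_{m\in\Gamma}\big(\tau(a,m)\,\tau(b,m)\big)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $0<r<1$ and $G:=(1-rDS)^{-1}$. We first show that
\begin{align}\label{eq:second}
(1-r^2)\,\E|G_{ma}|^2\leq2\,\tau(a,m).
\end{align}
A superscript on $G$ indicates sites whose phases are set to zero. Put $\psi:=G^a\delta_a$ and $\alpha:=(S\psi)_a$. Then $\psi_a=1$ and $G\delta_a=\psi/(1-rw_a\alpha)$. By unitarity $\|\psi\|^2=1+r^2(\|\psi\|^2-|\alpha|^2)$. Averaging over $w_a$ therefore gives
\[
(1-r^2)\,\E_{w_a}|G_{ma}|^2=\frac{(1-r^2)|\psi_m|^2}{1-r^2|\alpha|^2}=\frac{|\psi_m|^2}{\|\psi\|^2}\leq\min(1,|\psi_m|^2)\leq|\psi_m|^{1/2}.
\]
This settles $m=a$. For $m\neq a$ we have $\psi_m=rw_my/(1-rw_m\alpha')$, with $y=(SG^{a,m})_{ma}$ and $\alpha'=(SG^{a,m})_{mm}$. Unitarity gives $|\alpha'|\leq1$, so $\E_{w_m}|\psi_m|^{1/2}\leq\sqrt2\,|y|^{1/2}$ as in the proof of Lemma~\ref{lem:series}. By the Neumann series, $y$ is the limit of $Y^\Lambda_{ma}(rw)$ as $\Lambda$ increases to $\Gamma\setminus\{a,m\}$. Finally $\E|Y^\Lambda_{ma}(rw)|^{1/2}\leq\tau(a,m)$, by subharmonicity in a common factor of all phases. This proves \eqref{eq:second}.

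Let $G_\theta:=(1-r\ee^{-\ii\theta}U)^{-1}$, which has the same law as $G$. The operator $(1-r^2)G_\theta^*G_\theta$ is the Poisson integral of the spectral measure of $U$. The supremum in the statement is the total variation of the $(a,b)$ entry of that measure, so it is at most
\[
\liminf_{r\to1}\;(1-r^2)\int_0^{2\pi}\sum_m|(G_\theta)_{ma}|\,|(G_\theta)_{mb}|\,\frac{\dd\theta}{2\pi}.
\]
Conclude by Fatou's lemma, the Cauchy--Schwarz inequality and \eqref{eq:second}.
\end{proof}

\begin{lem}\label{lem:complete}
If \eqref{eq:DL} holds, then almost surely all eigenvalues of $U$ are simple, and for every $\varepsilon>0$ there is $C_\varepsilon<\infty$ with
\[
\sup_{|h|\leq1}|h(U)_{ab}|\leq C_\varepsilon\,\ee^{-|a-b|/(2\ell)+\varepsilon|a|}\qquad(a,b\in\Gamma).
\]
In particular $U$ is completely localized in the sense of \cite{ST}.
\end{lem}

\begin{proof}
The bound holds because $\sum_{a,b}\ee^{|a-b|/(2\ell)-\varepsilon|a|}\sup_h|h(U)_{ab}|$ has finite expectation.

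For simplicity we use spectral averaging, as in \cite{Simon}. Let $E_a$ be the countable set of eigenvalues having an eigenvector that vanishes at $a$. It does not depend on $w_a$. The average over $w_a$ of $(U^n)_{aa}$ is zero for $n\neq0$, so the averaged spectral measure of $\delta_a$ is uniform. Hence, almost surely and for every $a$, the spectral measure of $\delta_a$ gives no weight to $E_a$. A multiple eigenvalue would belong to every $E_a$. Its eigenspace would then be orthogonal to every $\delta_a$, which is impossible.
\end{proof}

\end{document}
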